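\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\def\proof{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}
\def\B{\mathscr{B}}\def\P{\mathbf{P}}\def\E{\mathbf{E}}
\def\eps{\varepsilon}

\begin{document}

\centerline{\Large\bf Characterization of continuous-state branching}
\smallskip
\centerline{\Large\bf processes in varying environments}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\narrower\noindent\textit{Abstract}: We determine all one-type continuous-state branching processes in varying environments. Apart from bottlenecks, those with c\`adl\`ag cumulant semigroups correspond bijectively to triplets $(\beta,c,m)$, where the drift $\beta$ may have unbounded variation. Each of them is the pathwise unique solution to a stochastic equation. This removes the bounded variation assumption from the construction of Fang and Li (2022) and supplies its converse. Processes with no regularity in time are reduced to these by deterministic changes of space and time. We also give a condition for the convergence of Galton--Watson processes in varying environments which is sufficient in general, and necessary when the limit does not jump to infinity at a fixed time.\par}

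\bigskip

\section{Introduction}

A \textit{continuous-state branching process} (CB-process) describes the size of a large population whose members reproduce independently. In the time-homogeneous case these processes, introduced by Ji\v{r}ina (1958), are well understood. They are parametrized by branching mechanisms of L\'evy--Khintchine type; see Silverstein (1968). They are the scaling limits of Galton--Watson processes, and necessary and sufficient conditions for the convergence are known; see Lamperti (1967) and Grimvall (1974). They also solve stochastic equations driven by time-space noises; see Dawson and Li (2012).

To describe the inhomogeneous setting, recall that a \textit{Bernstein function} has the form
\[
f(\lambda)=\gamma_f\lambda+\int_{(0,\infty]}(1-\e^{-\lambda z})\,l_f(\d z),\qquad\lambda\ge0,
\]
where $\gamma_f\ge0$ and $(1\wedge z)l_f(\d z)$ is a finite measure. Throughout, $\e^{-\lambda z}=0$ for $z=\infty$ and $\lambda\ge0$. A \textit{cumulant semigroup} on an interval $I$ is a family of Bernstein functions $\{v_{r,t}:t\ge r\in I\}$ such that $v_{t,t}$ is the identity and $v_{r,t}=v_{r,s}\circ v_{s,t}$ for $r\le s\le t$. We take $I=[0,\infty)$ unless stated otherwise. The formula
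\begin{equation}\label{Q}
\int_{[0,\infty]}\e^{-\lambda y}Q_{r,t}(x,\d y)=\e^{-xv_{r,t}(\lambda)},\qquad\lambda>0,\ 0\le x<\infty,
\end{equation}
defines a transition semigroup on $[0,\infty]$, with $\infty$ as a trap. A corresponding Markov process is a \textit{CB-process in varying environments} (CBVE-process). If $v_{r,t}$ is a constant function, the process is sent into $\{0,\infty\}$ between $r$ and $t$, and we speak of a \textit{bottleneck}. We call the semigroup \textit{proper} if no $v_{r,t}$ is constant. We call it \textit{regular} if, in addition, $r\mapsto\log v_{r,t}(\lambda)$ is a real c\`adl\`ag function on $[0,t]$ for all $t,\lambda>0$.

Bansaye and Simatos (2015) obtained CBVE-processes as limits of \textit{Galton--Watson processes in varying environments} (GWVE-processes). Fang and Li (2022) constructed the processes directly, from a backward equation and a stochastic equation. Fang et al.\ (2022) gave a further sufficient condition for the convergence, and Li and Zhang (2025a, b) treated two types. In all these works the drift has locally bounded variation. Rougher drifts were allowed in the finite variance case by Kurtz (1978) and Borovkov (2002), and for a fixed branching mechanism in a L\'evy environment by He et al.\ (2018) and Palau and Pardo (2018). In the converse direction, Gumenyuk et al.\ (2022) characterized the cumulant semigroups that are absolutely continuous in time. A structure theorem for measure-valued processes with second moments is due to Dynkin et al.\ (1994).

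Our aim is to find all CBVE-processes, with no assumption on moments or on smoothness in time. We write $\int_r^t=\int_{(r,t]}$ and
\[
\chi(z)=1-\e^{-z},\qquad K(\lambda,z)=\e^{-\lambda z}-1+\lambda\chi(z).
\]
Integrals in $z$ are over $(0,\infty]$ unless another range is shown. A triplet $(\beta,c,m)$ is called \textit{admissible} if:
\begin{itemize}
\item[(1.A)] $\beta$ is a real c\`adl\`ag function and $c$ is a continuous increasing function on $[0,\infty)$, both vanishing at $0$, and $m$ is a measure on $(0,\infty)\times(0,\infty]$ with $\int_0^t\int(1\wedge z^2)m(\d s,\d z)<\infty$ for every $t$;
\item[(1.B)] for every $t>0$, with $\Delta\beta(t)=\beta(t)-\beta(t-)$,
\[
\int\chi(z)m(\{t\},\d z)\le\e^{\Delta\beta(t)}\quad\mbox{and}\quad m(\{t\}\times\{\infty\})<\e^{\Delta\beta(t)}.
\]
\end{itemize}
Put
\[
\psi(\d s,\lambda)=\lambda(\lambda-1)c(\d s)+\int K(\lambda,z)m(\d s,\d z),\qquad\Psi(t,\lambda)=\psi((0,t],\lambda),
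\]
and consider the backward equation
\begin{equation}\label{E}
\e^{\beta(r)}v_{r,t}(\lambda)=\e^{\beta(t)}\lambda-\int_r^t\e^{\beta(s-)}\psi(\d s,v_{s,t}(\lambda)),\qquad r\in[0,t].
\end{equation}

\begin{theorem}\label{T1}
If $(\beta,c,m)$ is admissible, then for $t\ge0$ and $\lambda>0$ equation \eqref{E} has a unique bounded nonnegative Borel solution $r\mapsto v_{r,t}(\lambda)$. These solutions form a regular cumulant semigroup.
\end{theorem}

\begin{theorem}\label{T2}
Every regular cumulant semigroup satisfies \eqref{E} for exactly one admissible triplet.
\end{theorem}

On a filtered probability space satisfying the usual hypotheses, let $W(\d s,\d u)$ be a Gaussian white noise with intensity $2c(\d s)\d u$, and let $M(\d s,\d z,\d u)$ be an independent Poisson random measure with intensity $m(\d s,\d z)\d u$, where $u\in(0,\infty)$. We assume the pair is adapted and its restriction to times after $t$ is independent of $\mathscr F_t$. Let $\tilde M$ be the compensated measure and write $M^\chi=\chi(z)\tilde M+[z-\chi(z)]M$. For an $\mathscr F_0$-measurable $X(0)\in[0,\infty)$, consider
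\begin{align}\label{S}
\e^{-\beta(t)}X(t)={}&X(0)+\int_0^t\int_0^{X(s-)}\e^{-\beta(s)}W(\d s,\d u)+\int_0^t\e^{-\beta(s)}X(s-)c(\d s)\nonumber\\
&+\int_0^t\int\int_0^{X(s-)}\e^{-\beta(s)}M^\chi(\d s,\d z,\d u).
\end{align}
A \textit{solution} is an adapted c\`adl\`ag process in $[0,\infty]$ that satisfies the equation up to and including each time $\tau_k=\inf\{t:X(t)\ge k\}$, $k\ge1$, and equals $\infty$ from $\lim_k\tau_k$ onwards.

\begin{theorem}\label{T3}
If $(\beta,c,m)$ is admissible, then \eqref{S} has a pathwise unique solution. It is a CBVE-process with the cumulant semigroup defined by \eqref{E}. When $X(0)=x\in(0,\infty)$, the processes $X(t)1_{\{t<\tau_k\}}$, $k\ge1$, are all semimartingales if and only if $\beta$ has locally bounded variation.
\end{theorem}

These results locate the earlier construction precisely. Fang and Li (2022) take a measure $m$ that does not charge $z=\infty$, and a c\`adl\`ag function $b_1$ of locally bounded variation such that
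\begin{equation}\label{FLa}
\Delta b_1(t)+\int_0^1zm(\{t\},\d z)\le1,\qquad m(\{t\}\times(0,\infty))>0\mbox{ whenever }\Delta b_1(t)=1.
\end{equation}
With $c$ and $m$ as in (1.A), their Theorem~1.3 (in the arXiv numbering) gives a solution to
\begin{align}\label{FL}
Y(t)={}&Y(0)+\int_0^t\int_0^{Y(s-)}W(\d s,\d u)+\int_0^t\int_0^1\int_0^{Y(s-)}z\tilde M(\d s,\d z,\d u)\nonumber\\
&-\int_0^tY(s-)b_1(\d s)+\int_0^t\int_{(1,\infty)}\int_0^{Y(s-)}zM(\d s,\d z,\d u).
\end{align}
If $\beta$ has locally bounded variation and $m$ does not charge $z=\infty$, integration by parts turns \eqref{S} into \eqref{FL}, and \eqref{E} into their backward equation, with
\[
b_1(\d s)=\int\big[\chi(z)-z1_{\{z\le1\}}\big]m(\d s,\d z)-c(\d s)-\e^{-\beta(s-)}\d\e^{\beta(s)}.
\]
Conversely, given \eqref{FLa}, this linear equation for $\e^\beta$ has a strictly positive solution, and (1.B) holds. So their processes are exactly the regular CBVE-processes that are semimartingales before explosion and for which $m$ does not charge $z=\infty$.

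The next theorem covers all remaining cumulant semigroups. Not even measurability in time is assumed.

\begin{theorem}\label{T4}
{\rm(i)} A family $\{v_{r,t}\}$ is a proper cumulant semigroup on $[0,T]$ if and only if
\begin{equation}\label{gen}
v_{r,t}(\lambda)=h(r)\,u_{\tau(r),\tau(t)}(\lambda/h(t)),\qquad0\le r\le t\le T,
\end{equation}
for a function $h:[0,T]\to(0,\infty)$, an increasing function $\tau:[0,T]\to[0,\infty)$, and the cumulant semigroup $u$ of an admissible triplet of the form $(0,c,m)$.

{\rm(ii)} The cumulant semigroups on an interval $I$ correspond bijectively to the following data: a partition of $I$ into intervals, single points being allowed; a proper cumulant semigroup $v$ on each of them; and, on each of them except a last one, a finite function $a\ge0$ with $a(r)=v_{r,s}(a(s))$ for $r\le s$. The correspondence sets $v_{r,t}\equiv a(r)$ when $t$ lies beyond the interval containing $r$.
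\end{theorem}

Thus, on any compact interval free of bottlenecks, a CBVE-process has the law of $Y(\tau(t))/h(t)$, where $Y$ solves \eqref{S} with $\beta=0$.

We turn to scaling limits. Let $N_n\to\infty$. For each $n$, take times $0=s_{n,0}<s_{n,1}<\cdots$ tending to infinity, and a GWVE-process in which generation $i-1$ reproduces with generating function $g_{n,i}$, where $g_{n,i}(0)<1$. For $s_{n,i}\le t<s_{n,i+1}$, let $X_n(t)$ be the size of generation $i$ divided by $N_n$. Suppose that $X_n(0)$ is deterministic and tends to $x\in(0,\infty)$. Put $f_{n,i}(\lambda)=N_n[1-g_{n,i}(1-\lambda/N_n)]$ and
\[
\beta_n(t)=\sum_{0<s_{n,i}\le t}\log f_{n,i}(1),\qquad\Psi_n(t,\lambda)=\sum_{0<s_{n,i}\le t}\big[\lambda f_{n,i}(1)-f_{n,i}(\lambda)\big].
\]
Consider the condition:
\begin{itemize}
\item[(1.C)] there are homeomorphisms $\rho_n$ of $[0,\infty)$ such that, for every $\lambda>0$ and locally uniformly in $t$,
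\[
\rho_n(t)\to t,\qquad\beta_n(\rho_n(t))\to\beta(t),\qquad\Psi_n(\rho_n(t),\lambda)\to\Psi(t,\lambda).
\]
\end{itemize}

\begin{theorem}\label{T5}
Let $(\beta,c,m)$ be admissible and let $X$ solve \eqref{S} with $X(0)=x$. Then {\rm(1.C)} implies that $X_n$ converges in law to $X$ in the Skorokhod space $D([0,\infty),[0,\infty])$. If $m(\{t\}\times\{\infty\})=0$ for every $t>0$, the converse holds as well. For every admissible triplet there are GWVE-processes satisfying {\rm(1.C)}.
\end{theorem}

In particular, (1.C) is necessary and sufficient for convergence to any of the processes of Fang and Li (2022). Example~\ref{ex} shows that the assumption in the converse cannot be dropped.

The main tool is Lemma~\ref{comp}. It shows that, near the identity, $\log f(1)$ and $\lambda f(1)-f(\lambda)$ are almost additive under composition. The error is controlled by the sum of the nonnegative quantities $2f(1)-f(2)$, and does not involve the variation of the drift.

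Several other ideas are borrowed. Division by $\e^{\beta}$ is the transformation used by Bansaye et al.\ (2013), He et al.\ (2018) and Fang and Li (2022). Fixing an interior point and using the derivative there as a clock is the classical normalization of Loewner theory, which Goryainov (1996) applied to branching processes. Generators for merely continuous Loewner chains of other classes were obtained by Hasebe and Hotta (2020) and Hasebe et al.\ (2024). Our proof of pathwise uniqueness is of Yamada--Watanabe type, with a jump estimate as in Li and Pu (2012). The existence of a solution to \eqref{S} is deduced from that for \eqref{FL}.

Section~2 contains the estimates for compositions. Theorems~\ref{T1} and~\ref{T2} are proved in Section~3, and Theorem~\ref{T3} in Section~4. Section~5 deals with general cumulant semigroups and Section~6 with scaling limits.

\section{Preliminaries}

Let $\B_\infty$ be the set of Bernstein functions on $(0,\infty)$ that are not identically zero. Bernstein functions are analytic, the non-constant ones are strictly increasing, and the class is closed under composition and under finite pointwise limits; see Schilling et al.\ (2012, Chapter~3). For $6<N<\infty$, let $\B_N$ be the set of functions
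\[
f(\lambda)=N[1-g(1-\lambda/N)],\qquad0<\lambda<N,
\]
where $g$ is a probability generating function with $g(0)<1$. Such an $f$ is a Bernstein function of $\theta_N(\lambda):=-N\log(1-\lambda/N)$.

For $6<N\le\infty$ the class $\B_N$ is closed under composition. Its members map $(0,N)$ into itself and satisfy $f'\ge0$, $f''\le0$ and $f'''\ge0$. In particular $f(\lambda)/\lambda$ is decreasing, so
\begin{equation}\label{lip}
|\log f(x)-\log f(y)|\le|\log x-\log y|.
\end{equation}
Hence $|\log f_1(f_2(1))|\le|\log f_1(1)|+|\log f_2(1)|$. Also, pointwise convergence of such functions is locally uniform and respects composition. If $f_n\in\B_{N_n}$, $N_n\to\infty$ and $\log f_n(1)$ is bounded, then a subsequence converges to a member of $\B_\infty$.

For $f\in\B_N$ define
\[
\psi_f(\lambda)=\lambda f(1)-f(\lambda),\qquad d_f=\psi_f(2),\qquad\|f\|=|\log f(1)|+d_f.
\]

\begin{lemma}\label{der}
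If $2\le L<N$ and $f\in\B_N$, then $d_f\ge0$ and $|\psi_f'|\le2Ld_f$ on $[1/L,L]$.
\end{lemma}

\proof The function $\psi_f$ is convex, its derivative is concave, and $\psi_f(0+)\le0=\psi_f(1)$. So $0\le\psi_f'(1)\le\psi_f'(2)\le2\int_1^2\psi_f'(x)\d x=2d_f$. On $[1,L]$, concavity gives $0\le\psi_f'\le\psi_f'(L)\le(L-1)\psi_f'(2)$. For $1/L\le x\le1$, convexity gives
\[
\psi_f'(1)\ge\psi_f'(x)\ge\psi_f(x)/x\ge-(1-x)\psi_f'(1)/x\ge-L\psi_f'(1).
\]
The assertion follows. \qed

Thus $f$ is close to the identity on compact sets when $\|f\|$ is small. A constant function has $\|f\|\ge1$.

\begin{lemma}\label{comp}
For each $L\ge2$ there is a constant $C_L$ with the following property. Let $N>3L$ and $f_1,\dots,f_p\in\B_N$. Put $F_i=f_{i+1}\circ\cdots\circ f_p$, with $F_p$ the identity. If $\|f_i\|\le\eps$ and $\|F_i\|\le\eps$ for $1\le i\le p$, where $\eps\le1$, then for $\lambda\in[1/L,L]$,
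\[
\Big|\log F_0(1)-\sum_{i=1}^p\log f_i(1)\Big|+\Big|\psi_{F_0}(\lambda)-\sum_{i=1}^p\psi_{f_i}(\lambda)\Big|\le C_L\eps\sum_{i=1}^pd_{f_i}.
\]
\end{lemma}

\proof All implied constants depend only on $L$. Let $x_i=F_i(1)$ and $y_i=F_i(\lambda)$. By \eqref{lip} we have $|\log x_i|\le2\eps$ for $i\ge0$, and $x_i,y_i\in[1/(3L),3L]$ for $i\ge1$. For $i\ge1$, Lemma~\ref{der} gives $y_i=\lambda x_i-\psi_{F_i}(\lambda)=\lambda+O(\eps)$, and then
\[
\psi_{f_i}(x_i)=O(\eps d_{f_i}),\qquad\psi_{f_i}(y_i)=\psi_{f_i}(\lambda)+O(\eps d_{f_i}),\qquad\psi_{f_i}(\lambda)=O(d_{f_i}).
\]
Since $x_{i-1}=f_i(1)x_i-\psi_{f_i}(x_i)$ and $y_{i-1}=f_i(1)y_i-\psi_{f_i}(y_i)$, we get
\begin{align*}
\log x_{i-1}-\log x_i&=\log f_i(1)+O(\eps d_{f_i}),\\
\frac{y_i}{x_i}-\frac{y_{i-1}}{x_{i-1}}&=\frac{x_i\psi_{f_i}(y_i)-y_i\psi_{f_i}(x_i)}{x_ix_{i-1}}=\psi_{f_i}(\lambda)+O(\eps d_{f_i}).
\end{align*}
Sum over $i$. The left sides telescope to $\log x_0$ and $\psi_{F_0}(\lambda)/x_0$, respectively. Multiplying the second sum by $x_0=1+O(\eps)$ finishes the proof. \qed

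Set $\eps_0=\min\{1/4,1/(2C_2)\}$.

\begin{lemma}\label{small}
In the notation of Lemma~\ref{comp} with $L=2$:

{\rm(i)} if $\|f_i\|,\|F_i\|\le\eps_0$ for $1\le i\le p$, then $\sum_id_{f_i}\le2d_{F_0}$;

{\rm(ii)} if $|\sum_{j<i\le k}\log f_i(1)|+\sum_{j<i\le k}d_{f_i}\le\eps\le\eps_0$ for all $0\le j<k\le p$, then $\|F_0\|\le2\eps$.
\end{lemma}

\proof Part (i) is Lemma~\ref{comp} at $\lambda=2$. For (ii), induction on $p$ gives $\|F_i\|\le2\eps$ for $i\ge1$. Then Lemma~\ref{comp} gives $\|F_0\|\le\eps+2C_2\eps^2\le2\eps$. \qed

The function $\kappa(\lambda,z)=K(\lambda,z)/\chi(z)^2$ extends continuously to $z\in[0,\infty]$, with $\kappa(\lambda,0)=\lambda(\lambda-1)/2$ and $\kappa(2,z)=1$. For an integer $j\ge2$ we have $\kappa(j,z)=\sum_{i=0}^{j-2}(j-1-i)\e^{-iz}$. Hence the functions $\kappa(j,\cdot)$ span a dense subspace of $C[0,\infty]$. Lemma~\ref{der}, applied to $f(\lambda)=1-\e^{-\lambda z}$, gives $|\partial_\lambda\kappa|\le2L$ for $\lambda\in[1/L,L]$. By convexity, $|\kappa|\le1$ for $\lambda\in[0,1]$.

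For $f\in\B_\infty$ we have $\psi_f(\lambda)=\int K(\lambda,z)l_f(\d z)$. For an admissible triplet,
\begin{equation}\label{G}
\psi(\d s,\lambda)=\int_{[0,\infty]}\kappa(\lambda,z)G(\d s,\d z),\qquad G(\d s,\d z):=2c(\d s)\delta_0(\d z)+\chi(z)^2m(\d s,\d z).
\end{equation}
So $\Psi$ determines $c$ and $m$. We write $D(\d s)=\psi(\d s,2)$ and $D(t)=\Psi(t,2)$. Condition (1.B) says exactly that
\begin{equation}\label{jump}
j_s(\lambda):=\e^{\Delta\beta(s)}\lambda-\psi(\{s\},\lambda)=\gamma(s)\lambda+\int(1-\e^{-\lambda z})m(\{s\},\d z)
\end{equation}
is a non-constant Bernstein function, where $\gamma(s)=\e^{\Delta\beta(s)}-\int\chi(z)m(\{s\},\d z)$.

\section{Regular cumulant semigroups}

The \textit{cells} of a partition $0=t_0<\cdots<t_p=T$ are the intervals $[t_{i-1},t_i)$. A \textit{piece} is either one of the points $t_1,\dots,t_p$, or an interval contained in some $(t_{i-1},t_i)$. Every interval in $(0,T]$ is a union of at most $2p$ consecutive pieces.

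\begin{lemma}\label{reg}
Let $v$ be a regular cumulant semigroup and $T>0$. Then $\log v_{r,t}(1)$ is bounded on $0\le r\le t\le T$, and $v_{T-,T}$ is a non-constant Bernstein function. For every $\eps>0$ there is a partition of $[0,T]$ such that $\|v_{r,t}\|\le\eps$ whenever $r\le t$ lie in the same cell.
\end{lemma}

\proof Write $w_r=v_{r,T}$. From $w_r=v_{r,t}\circ w_t$ and \eqref{lip} we get $|\log v_{r,t}(1)|\le|\log w_r(1)|+|\log w_t(1)|$, which is bounded. Similarly $w_r(2)/w_r(1)\ge w_0(2)/w_0(1)>1$, so all the left limits $w_{s-}$ are non-constant.

Let $r_n\le t_n$ both tend to $s$, either within $[s,T]$ or within $[0,s)$. Any limit point $f$ of $v_{r_n,t_n}$ satisfies $f\circ w=w$, with $w=w_s$ or $w=w_{s-}$. So $f$ is the identity on an interval, and hence everywhere. Therefore $\|v_{r_n,t_n}\|\to0$. The partition is now obtained from the compactness of $[0,T]$. \qed

A \textit{step semigroup} in $\B_N$ is given by times $0<s_1<s_2<\cdots$ tending to infinity and functions $f_i\in\B_N$. For a bounded interval $J$, let $v_J$ be the composition of the $f_i$ with $s_i\in J$, the earliest being outermost. Put $v_{r,t}=v_{(r,t]}$. The \textit{characteristics} of the semigroup are
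\[
\beta(J)=\sum_{s_i\in J}\log f_i(1),\qquad\psi(J,\lambda)=\sum_{s_i\in J}\psi_{f_i}(\lambda).
\]
We write $\beta(t)=\beta((0,t])$ and define $\Psi$ and $D$ as before. Since $f_i(x)=f_i(1)x-\psi_{f_i}(x)$, a step semigroup satisfies \eqref{E} by telescoping.

In the next two propositions, $v^n$ is a step semigroup in $\B_{N_n}$, where $N_n\to\infty$ and $N_n=\infty$ is allowed. We say that \textit{the characteristics converge} if $\beta_n(t)$ and $\Psi_n(t,\lambda)$ converge locally uniformly in $t$ for each $\lambda$. We write $v^n\to v$ if $v^n_{r,t}(\lambda)\to v_{r,t}(\lambda)$ uniformly on $0\le r\le t\le T$ for each $T$ and $\lambda$.

For two given step semigroups, any interval can be replaced by one of the form $(r,t]$ containing the same steps. Thus each of these convergences implies the corresponding Cauchy property uniformly over all intervals $J\subset(0,T]$.

\begin{prop}\label{suff}
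Suppose that the characteristics of $v^n$ converge to the functions $\beta,\Psi$ of an admissible triplet. Then $v^n\to v$, where $v$ is a regular cumulant semigroup satisfying \eqref{E}.
\end{prop}

\proof \textit{Step~1.} Fix $T$ and let $\eps\le\eps_0$. Choose a partition such that $|\beta(t)-\beta(r)|+D((r,t])\le\eps/2$ for $r\le t$ in the same cell. For large $n$, Lemma~\ref{small}(ii) gives $\|v^n_J\|\le2\eps$ for every interval $J$ contained in some $(t_{i-1},t_i)$. By Lemma~\ref{comp}, for every piece $J$, every $x\in[1/L,L]$ and large $n$,
\begin{equation}\label{loc}
|\log v^n_J(1)-\beta_n(J)|+|\psi_{v^n_J}(x)-\psi_n(J,x)|\le2C_L\eps D_n(J).
\end{equation}
Indeed, the left side vanishes when $J$ is a point. Moreover, $v^n_{\{s\}}\to j_s$ for every $s$, by \eqref{jump}. Taking $\eps=\eps_0$ and using \eqref{lip}, we find $A$ such that $|\log v^n_J(1)|\le A$ for all intervals $J\subset(0,T]$ and all large $n$.

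\textit{Step~2.} Fix $\lambda$, and choose $L\ge2$ so that all these $v^n_J(\lambda)$ lie in $[1/L,L]$. By Lemma~\ref{der}, the convergence of $\Psi_n(t,x)$ is uniform in $x\in[1/L,L]$. For such $x$ we have $v^n_J(x)=xv^n_J(1)-\psi_{v^n_J}(x)\ge\e^{-A}/L$. Hence \eqref{loc} implies, for every piece $J$,
\[
|\log v^n_J(x)-\log v^{n'}_J(x)|\le C\eps[D_n(J)+D_{n'}(J)]+o(1).
\]
Here $C$ depends only on $A$ and $L$, and $o(1)$ tends to zero as $n,n'\to\infty$, uniformly in $J$ and $x$. Cut $(r,t]$ into at most $2p$ pieces and replace $v^n_J$ by $v^{n'}_J$ one piece at a time, starting from the right. By \eqref{lip} the errors add up, so
\[
\limsup_{n,n'\to\infty}\ \sup_{r\le t\le T}|\log v^n_{r,t}(\lambda)-\log v^{n'}_{r,t}(\lambda)|\le2C\eps D(T).
\]
As $\eps$ is arbitrary, $v^n$ converges to a cumulant semigroup $v$, and $r\mapsto\log v_{r,t}(\lambda)$ is c\`adl\`ag.

Passing to a subsequence in the decomposition into pieces shows that $v_{r,t}$ is a finite composition of functions $j_{t_i}$ and functions with $\|f\|\le2\eps_0<1$. All of these are strictly increasing. So $v$ is proper, and hence regular.

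\textit{Step~3.} It remains to pass to the limit in \eqref{E}. Approximate $s\mapsto\beta(s-)$ and $s\mapsto v_{s,t}(\lambda)$ uniformly within $\eta$ by functions that are constant on finitely many intervals or points. Substitute these into the integral in \eqref{E}, both for $v^n$ and for $v$. By Lemma~\ref{der} and the bounds on $\kappa$, the integrals change by $O(\eta)+o(1)$. After the substitution they converge, because $\psi_n(J,x)\to\psi(J,x)$ for every interval $J$. Letting $\eta\to0$ gives \eqref{E}. \qed

\begin{prop}\label{nec}
Let $v$ be a regular cumulant semigroup. There are step semigroups $w^n$ in $\B_\infty$ with $w^n\to v$. Whenever $v^n\to v$, the characteristics of $v^n$ converge to those of an admissible triplet, which depends only on $v$.
\end{prop}

\proof \textit{Step~1.} By Lemma~\ref{reg}, there is a locally finite partition of $[0,\infty)$ with $\|v_{r,t}\|\le1/n$ within each cell. Let $\pi_n(t)$ be the last partition point not exceeding $t$, and set $w^n_{r,t}=v_{\pi_n(r),\pi_n(t)}$. Then
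\[
w^n_{r,t}\circ v_{\pi_n(t),t}=v_{\pi_n(r),r}\circ v_{r,t}.
\]
Together with \eqref{lip} and Lemma~\ref{reg}, this shows that $w^n\to v$.

\textit{Step~2.} Suppose $v^n\to v$. Fix $T$ and $\eps\le\eps_0$, and take the partition of Lemma~\ref{reg} for $\eps/2$. For large $n$ we have $\|v^n_J\|\le\eps$ for all intervals $J$ contained in some $(t_{i-1},t_i)$. So \eqref{loc} holds again, and Lemma~\ref{small}(i) gives $D_n(J)\le2d_{v^n_J}$ for every piece. With $\eps=\eps_0$ this shows $\limsup_nD_n(T)<\infty$.

For general $\eps$, sum \eqref{loc} over the pieces of $(0,t]$. We see that $\beta_n(t)$ and $\Psi_n(t,\lambda)$ lie within $2C_L\eps D_n(T)$ of sums of at most $2p$ terms $\log v^n_J(1)$ and $\psi_{v^n_J}(\lambda)$, respectively. These terms are Cauchy uniformly in $J$. Letting $\eps\to0$, we conclude that the characteristics converge to c\`adl\`ag functions $\beta$ and $\Psi(\cdot,\lambda)$. Interlacing two sequences shows that the limits depend only on $v$.

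\textit{Step~3.} We may therefore compute the limits with $w^n$. In that case
\[
\Psi_n(t,\lambda)=\int_{[0,\infty]}\kappa(\lambda,z)G_n((0,t],\d z),
\]
where $G_n$ places the measure $\chi^2l_f$ at the time of each step $f$. The masses $\Psi_n(t,2)$ are bounded in $n$, and the $\kappa(j,\cdot)$ span a dense subspace. So $G_n((0,t],\cdot)$ converges weakly on $[0,\infty]$ to a measure $G_t$. The family $G_t$ increases from $G_0=0$ and has right-continuous total mass $\Psi(t,2)$. Hence $G_t=G((0,t],\cdot)$ for a measure $G$, and we define $c$ and $m$ by \eqref{G}.

By uniform convergence,
\[
v_{t-,t}(\lambda)=\lim_nw^n_{\{t\}}(\lambda)=\e^{\Delta\beta(t)}\lambda-\int_{[0,\infty]}\kappa(\lambda,z)G(\{t\},\d z).
\]
With $f=v_{t-,t}$, it follows that $\e^{\Delta\beta(t)}=f(1)$ and $G(\{t\},\cdot)=\chi^2l_f$. This measure does not charge $0$, so $c$ is continuous. Since $f$ is a non-constant Bernstein function, (1.B) holds. \qed

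\begin{lemma}\label{approx}
For every admissible triplet, there are step semigroups in $\B_\infty$ whose characteristics converge to $\beta,\Psi$. The same holds in $\B_{N_n}$ for any sequence $N_n\to\infty$.
\end{lemma}

\proof Given $\eta>0$, choose a locally finite partition of $[0,\infty)$ such that $\beta$ and $D$ oscillate by at most $\chi(\eta)/2$ on each cell. Place the step $j_{t_i}$ at $t_i$. At the midpoint of $J=(t_{i-1},t_i)$ place the step
\[
f_J(\lambda)=\e^{\beta(t_i-)-\beta(t_{i-1})}\lambda-\int_{[0,\infty]}\kappa(\lambda,z\vee\eta)G(J,\d z).
\]
The integral has the form $\int K(\lambda,z)l(\d z)$, where $l$ is carried by $[\eta,\infty]$ and
\[
\int\chi\,\d l\le D(J)/\chi(\eta)\le1/2\le\e^{\beta(t_i-)-\beta(t_{i-1})}.
\]
So $f_J\in\B_\infty$. On $[0,T]$, the resulting characteristics differ from $\beta$ and $\Psi(\cdot,\lambda)$ by at most
\[
O(\eta)+D(T)\sup_{z\le\eta}|\kappa(\lambda,z)-\kappa(\lambda,\eta)|,
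\]
which tends to zero with $\eta$.

Each member of $\B_\infty$ is a limit of members with $f(0)=0$. For such an $f$, the function $g(u)=\exp\{-f(N(1-u))/N\}$ is a compound Poisson generating function. The corresponding member $N(1-\e^{-f/N})$ of $\B_N$ tends to $f$ as $N\to\infty$. A diagonal argument gives the second assertion. \qed

\noindent\textit{Proof of Theorem~\ref{T1}.~} Lemma~\ref{approx} and Proposition~\ref{suff} give a regular cumulant semigroup $v$ satisfying \eqref{E}. Fix $t$ and $\lambda$, write $v(r)=v_{r,t}(\lambda)$, and let $w$ be another bounded nonnegative solution. The equation shows that $w$ is c\`adl\`ag and $w(s-)=j_s(w(s))$.

Let $r_0=\inf\{r:w=v\mbox{ on }[r,t]\}$. Then $w(r_0)=v(r_0)$. If $r_0>0$, then $w(r_0-)=v(r_0-)>0$, so both functions stay in some $[1/L,L]$ on an interval $[r_1,r_0]$ with $r_1<r_0$. On this interval,
\[
|w(r)-v(r)|\le C\int_{(r,r_0)}|w(s)-v(s)|D(\d s).
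\]
Moving $r_1$ towards $r_0$ so that $CD((r_1,r_0))<1$, we get $w=v$ on $[r_1,r_0]$, a contradiction. \qed

\noindent\textit{Proof of Theorem~\ref{T2}.~} By Proposition~\ref{nec}, the characteristics of $w^n$ converge to those of an admissible triplet. By Proposition~\ref{suff}, the limit $v$ of $w^n$ satisfies \eqref{E} for this triplet.

Suppose $v$ also satisfies \eqref{E} for a second admissible triplet. The step semigroups that Lemma~\ref{approx} associates with it converge to $v$, by Proposition~\ref{suff} and Theorem~\ref{T1}. So, by Proposition~\ref{nec}, the two triplets have the same $\beta$ and $\Psi$, and they coincide. \qed

\section{Stochastic equations for CBVE-processes}

Fix an admissible triplet, with cumulant semigroup $v$. Taking jumps in \eqref{S} shows that any solution satisfies, for $0<s\le\tau_k$,
\begin{equation}\label{dX}
X(s)=\gamma(s)X(s-)+\int\int_0^{X(s-)}zM(\{s\},\d z,\d u).
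\end{equation}
Since $\gamma(s)\ge0$, the right side is an increasing function of $X(s-)$.

\begin{prop}\label{uniq}
Pathwise uniqueness holds for \eqref{S}.
\end{prop}

\proof Let $X_1$ and $X_2$ be solutions with the same initial value, and let $\sigma$ be the first time either of them reaches $[k,\infty]$. We work on a bounded time interval. In the right side of \eqref{S} for $X_i$, replace $z-\chi(z)$ by $z\wedge k-\chi(z)$, and stop at $\sigma$. By \eqref{dX} this changes nothing before $\sigma$.

Let $U$ be the difference of the two resulting processes. Then $U=\e^{-\beta}(X_1-X_2)$ on $[0,\sigma)$, and
\[
U(t)=\Lambda(t)+\int_0^{t\wedge\sigma}U(s-)B(\d s),\qquad B(\d s)=c(\d s)+\e^{-\Delta\beta(s)}\int[z\wedge k-\chi(z)]m(\d s,\d z).
\]
Here $B$ is a locally finite positive measure. The process $\Lambda$, which collects the integrals against $W$ and $(z\wedge k)\tilde M$, is a square-integrable martingale with $\d\langle\Lambda\rangle(s)\le C|U(s-)|D(\d s)$. It follows that the quadratic variation $[U]$ does not charge $\{s:U(s-)=0\}$, and that almost surely
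\begin{equation}\label{qv}
\int_0^t1_{\{U(s-)\ne0\}}|U(s-)|^{-1}\d[U](s)<\infty.
\end{equation}
The monotonicity in \eqref{dX} persists with $z\wedge k$ in place of $z$, so $U(s-)U(s)\ge0$. Thus
\[
|U(s-)+\theta\Delta U(s)|\ge(1-\theta)|U(s-)|,\qquad0\le\theta\le1.
\]

Let $\phi_\eps(x)=(x^2+\eps^2)^{1/2}$. For $x\ne0$ we have $0\le\phi_\eps''(x)\le1/|x|$, and $\phi_\eps''(x)\to0$ as $\eps\to0$. By It\^o's formula,
\[
\phi_\eps(U(t))=\eps+\int_0^t\phi_\eps'(U(s-))\d U(s)+\int_0^t\int_0^1(1-\theta)\phi_\eps''\big(U(s-)+\theta\Delta U(s)\big)\d\theta\,\d[U](s).
\]
The last term tends to zero by \eqref{qv} and dominated convergence. Hence $|U(t)|=\int_0^t\mathrm{sgn}(U(s-))\d U(s)$, and
\[
\E|U(t)|\le\int_0^t\E|U(s-)|B(\d s).
\]
Gronwall's inequality gives $U=0$. So $X_1=X_2$ on $[0,\sigma)$, and also at $\sigma$ by \eqref{dX}. Since $k$ is arbitrary, the solutions coincide. \qed

\begin{prop}\label{mart}
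If $X$ solves \eqref{S}, then $\{\e^{-X(r)v_{r,t}(\lambda)}:r\in[0,t]\}$ is a martingale for all $t,\lambda>0$. If $X(0)=x\in(0,\infty)$, then with positive probability $X$ is bounded away from $0$ and $\infty$ on $[0,t]$.
\end{prop}

\proof Write $v_s=v_{s,t}(\lambda)$. For a bounded predictable process $\xi\ge0$, let
\begin{align*}
H_\xi(r)={}&\int_0^r\int_0^{\xi(s)}v_sW(\d s,\d u)+\int_0^r\int\int_0^{\xi(s)}v_sM^\chi(\d s,\d z,\d u)\\
&+\int_0^r\xi(s)v_s^2c(\d s)+\int_0^r\int\xi(s)K(v_s,z)m(\d s,\d z).
\end{align*}
If $\xi$ is a simple process, the exponential formulas for Gaussian and Poisson noises show that $\e^{-H_\xi}$ is a martingale. The same formulas with $2v_s$ in place of $v_s$ bound its second moment in terms of a bound for $\xi$. A general $\xi$ can be approximated in $L^1(\P\otimes D)$ by uniformly bounded simple processes. The corresponding variables $\e^{-H_\xi(r)}$ converge in probability and are bounded in $L^2$. So $\e^{-H_\xi}$ is always a martingale.

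By \eqref{E}, the function $\e^{\beta(s)}v_s$ has bounded variation, with differential $\e^{\beta(s-)}\psi(\d s,v_s)$. Apply integration by parts to its product with $\e^{-\beta(s)}X(s)$. This gives
\[
X(r\wedge\tau_k)v_{r\wedge\tau_k}=X(0)v_0+H_\xi(r),\qquad\xi(s)=X(s-)1_{\{s\le\tau_k\}}.
\]
As $v_s$ is bounded away from zero and $X(\tau_k)\ge k$ when $\tau_k<\infty$, letting $k\to\infty$ proves the first assertion.

Since $v_{0,t}$ is not constant, $\P\{0<X(t)<\infty\}>0$. A nonnegative c\`adl\`ag martingale is bounded away from zero on the event that its terminal value is positive. Applying this to $\e^{-X(r)v_r}$ and $1-\e^{-X(r)v_r}$ gives the second assertion. \qed

\noindent\textit{Proof of Theorem~\ref{T3}.~} \textit{Step~1.} Uniqueness and the transition semigroup are given by the two propositions. For existence, define a white noise $W_0$ by
\[
\iint\varphi(s,u)W_0(\d s,\d u)=\iint\e^{-\beta(s)}\varphi(s,\e^{-\beta(s-)}u)W(\d s,\d u).
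\]
Its intensity is $2c_0(\d s)\d u$, where $c_0(\d s)=\e^{-\beta(s)}c(\d s)$. Let $M_0$ be the image of $M$ under
\[
(s,z,u)\mapsto(s,\e^{-\beta(s)}z,\e^{-\beta(s-)}u).
\]
Its intensity is $m_0(\d s,\d z)\d u$, where $m_0$ is the image of $\e^{\beta(s-)}m(\d s,\d z)$ under $(s,z)\mapsto(s,\e^{-\beta(s)}z)$. Put
\[
b_0(\d s)=-c(\d s)+\e^{-\Delta\beta(s)}\int\big[\chi(z)-z1_{\{z\le\e^{\beta(s)}\}}\big]m(\d s,\d z).
\]
As $\beta$ is locally bounded, $m_0$ satisfies the integrability condition in (1.A) and $b_0$ has locally bounded variation. In terms of $Y=\e^{-\beta}X$, equation \eqref{S} is precisely \eqref{FL} for $(W_0,M_0,b_0)$, with the last integral extended to $z=\infty$.

We have
\[
1-\Delta b_0(s)-\int_0^1zm_0(\{s\},\d z)=\e^{-\Delta\beta(s)}\gamma(s)\ge0.
\]
If $\Delta b_0(s)=1$ and $m_0(\{s\}\times(0,\infty))=0$, then $m(\{s\}\times\{\infty\})=\e^{\Delta\beta(s)}$, which (1.B) excludes. So $b_0$ and the restriction of $m_0$ to $z<\infty$ satisfy \eqref{FLa}.

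Let $Y_0$ be the solution to \eqref{FL} for these data, with $Y_0(0)=X(0)$. Let $\zeta$ be the minimum of its explosion time and the first time $s$ at which $M_0$ has an atom $(s,\infty,u)$ with $u\le Y_0(s-)$. Setting $X=\e^\beta Y_0$ before $\zeta$ and $X=\infty$ from $\zeta$ onwards gives a solution to \eqref{S}.

\textit{Step~2.} By \eqref{S}, each $Y(t)1_{\{t<\tau_k\}}$ is a semimartingale. If $\beta$ has locally bounded variation, so is its product with $\e^{\beta(t)}$.

Conversely, suppose every $X(t)1_{\{t<\tau_k\}}$ is a semimartingale, and fix $T$. By Proposition~\ref{mart}, for some $k$ the event that $1/k<X<k$ on $[0,T]$ has positive probability. Conditioning on it is an absolutely continuous change of measure, which preserves semimartingales. Under the new measure, $\beta=\log X-\log Y$ is a deterministic semimartingale on $[0,T]$, so it has bounded variation. For these two facts see Jacod and Shiryaev (2003, III.3.13 and I.4.28). \qed

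\section{Extensions to the general case}

\noindent\textit{Proof of Theorem~\ref{T4}.~} (i) Any family of the form \eqref{gen} is clearly a proper cumulant semigroup. Conversely, let $v$ be proper and put
\[
h(r)=v_{r,T}(1),\qquad w_{r,t}(\lambda)=v_{r,t}(h(t)\lambda)/h(r).
\]
Then $w$ is a proper cumulant semigroup with $w_{r,t}(1)=1$ and $0<w_{r,t}'(1)\le1$. By the chain rule, $\tau(r):=r-\log w_{0,r}'(1)$ is strictly increasing, and
\[
1-w_{r,t}'(1)\le-\log w_{r,t}'(1)\le\tau(t)-\tau(r).
\]
If $f\in\B_\infty$ and $f(1)=1$, then
\[
2[1-f'(1)]=2\int[\chi(z)-z\e^{-z}]l_f(\d z)\ge\int\chi(z)^2l_f(\d z)=\|f\|,
\]
because the difference of the integrands is $1-\e^{-2z}-2z\e^{-z}\ge0$. Hence $\|w_{r,t}\|\le2[\tau(t)-\tau(r)]$.

On $S=\tau([0,T])$ define $u_{\tau(r),\tau(t)}=w_{r,t}$. By the last estimate, the semigroup property, Lemma~\ref{der} and \eqref{lip}, the function $(p,q)\mapsto\log u_{p,q}(\lambda)$ is uniformly continuous on the pairs $p\le q$ in $S$. So $u$ extends continuously to a semigroup of Bernstein functions indexed by the closure $\bar S$. For arbitrary $0\le p\le q$ put
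\[
u_{p,q}=u_{\pi(p),\pi(q)},\qquad\pi(p)=\max\{x\in\bar S:x\le p\}.
\]
The function $\pi$ is increasing and right-continuous. Each $u_{p,q}$ is a composition factor of $w_{0,T}$, so it is not constant. Thus $u$ is regular and \eqref{gen} holds. Since $u_{p,q}(1)=1$ for all $p\le q$, the discretizations of $u$ in Proposition~\ref{nec} have $\beta_n=0$. So the triplet of $u$ has $\beta=0$.

(ii) A composition of Bernstein functions is non-constant if and only if each factor is. Therefore ``$v_{r\wedge t,r\vee t}$ is not constant'' is an equivalence relation on $I$, and its classes are intervals. If $s\le t$ both lie beyond the class of $r$, then $v_{r,t}=v_{r,s}\circ v_{s,t}=v_{r,s}$. Call this constant $a(r)$. For $r\le s$ in one class and $t$ beyond it, the semigroup property reads $a(r)=v_{r,s}(a(s))$.

Conversely, given the data, check $v_{r,t}=v_{r,s}\circ v_{s,t}$ as follows. It is assumed when the three times lie in one class. It is the condition on $a$ when only $t$ lies beyond the class of $r$. When $s$ lies beyond that class, both sides equal $a(r)$. \qed

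\section{Scaling limits of GWVE-processes}

Let $v^n$ be the step semigroup in $\B_{N_n}$ with steps $f_{n,i}$ at the times $s_{n,i}$. Its characteristics are the functions $\beta_n,\Psi_n$ of the introduction. With $\theta_n=\theta_{N_n}$, the branching property gives
\begin{equation}\label{LT}
\E\big[\e^{-\lambda X_n(t)}\big|X_n(r)=y\big]=\e^{-y\tilde v^n_{r,t}(\lambda)},\qquad\tilde v^n_{r,t}=\theta_n\circ v^n_{r,t}\circ\theta_n^{-1}.
\end{equation}
Note that $\theta_n$ tends to the identity.

We use the following criterion, a restatement of Ethier and Kurtz (1986, Proposition~3.6.5). C\`adl\`ag paths $V_n$ in a metric space converge to $V$ in the Skorokhod topology if and only if the following holds. Whenever $s_n\le t_n$ have a common limit $t$, the sequence $(V_n(s_n),V_n(t_n))$ is relatively compact, and its limit points are among
\begin{equation}\label{J1}
(V(t-),V(t-)),\qquad(V(t-),V(t)),\qquad(V(t),V(t)).
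\end{equation}
Here $V(0-)=V(0)$.

\medskip
\noindent\textit{Proof of Theorem~\ref{T5}.~} The last assertion is contained in Lemma~\ref{approx}.

\textit{Step~1: sufficiency.} Replacing $X_n$ by $X_n\circ\rho_n$, we may assume that $\rho_n$ is the identity. By Proposition~\ref{suff} we have $v^n\to v$, and hence $\tilde v^n\to v$. By \eqref{LT} the finite-dimensional distributions converge. It remains to prove tightness of $R_n=\e^{-X_n}$.

By \eqref{LT} and the bound $|\e^{-ya}-\e^{-yb}|\le|\log(a/b)|$, the conditional mean of $[R_n(t)-R_n(r)]^2$ given $X_n(r)=y$ is at most
\[
\big|\log[\tilde v^n_{r,t}(2)/2]\big|+2\big|\log[(1+\tilde v^n_{r,t}(1))/2]\big|.
\]
Fix $T,\eta,\eps>0$. By Lemma~\ref{reg} and Chebyshev's inequality, there is a partition of $[0,T]$ such that, for large $n$, every state $y$ and all $r\le t$ in one cell,
\[
\P\{|R_n(t)-R_n(r)|>\eta/2\mid X_n(r)=y\}\le\eps/(1+\eps).
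\]
Apply the Markov property at the first time the displacement exceeds $\eta$, as in Ottaviani's inequality. For $r\in[t_{i-1},t_i)$ we get
\begin{equation}\label{ott}
\P\Big\{\sup_{r\le t<t_i}|R_n(t)-R_n(r)|>\eta\ \Big|\ X_n(r)=y\Big\}\le\eps.
\end{equation}

Let $\sigma_0=0$ and $\sigma_{j+1}=\inf\{t>\sigma_j:|R_n(t)-R_n(\sigma_j)|>\eta\}$. Given the past up to $\sigma_j<T$, the probability that $\sigma_{j+1}$ lies in the same cell is at most $\eps$. For the partition corresponding to $\eps=1/2$, each cell contains on average at most two of the $\sigma_j$. So $\E\#\{j:\sigma_j<T\}\le A$ for large $n$, where $A$ does not depend on $\eps$. For general $\eps$, the probability that some cell contains two of the $\sigma_j$ is then at most $A\eps$.

Let this partition have $p$ cells, and apply \eqref{ott} with $\eps/p$ to a refinement of it. We obtain $\delta>0$, smaller than every cell, with the following property for large $n$. With probability at least $1-2\eps$, the oscillation of $R_n$ is at most $2\eta$ on all the intervals $[t_{i-1},t_{i-1}+\delta)$ and $[t_i-\delta,t_i)$.

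On the intersection of the two good events, cut each cell at its $\sigma_j$ if that time is at least $\delta$ from both ends. Otherwise leave the cell whole; an interior $\sigma_j$ then carries a jump of size at most $2\eta$. The resulting intervals have length at least $\delta$ and oscillation at most $6\eta$. This holds with probability at least $1-(A+2)\eps$, which proves tightness; see Ethier and Kurtz (1986, Corollary~3.7.4).

\textit{Step~2: limits of transitions.} Now suppose that $X_n$ converges in law to $X$, and that $m(\{t\}\times\{\infty\})=0$ for all $t$. Let $r_n\le s_n\le t_n$ be convergent sequences. Along a subsequence,
\[
(X_n,X_n(r_n),X_n(s_n),X_n(t_n))\to(X,Y_1,Y_2,Y_3)\quad\mbox{in law}.
\]
By Skorokhod representation and \eqref{J1}, each $Y_j$ is a value or a left limit of $X$. By Proposition~\ref{mart}, all three lie in $(0,\infty)$ with positive probability.

If $v^n_{r_n,s_n}$ tended along a subsequence to $0$, to $\infty$ or to a positive constant function, then \eqref{LT} would force $Y_2\in\{0,\infty\}$ on $\{0<Y_1<\infty\}$. This is impossible. The same applies to $v^n_{s_n,t_n}$. So, along a further subsequence, these functions converge to non-constant Bernstein functions $f_1$ and $f_2$, and
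\[
\E[\e^{-\lambda Y_2}|Y_1]=\e^{-Y_1f_1(\lambda)},\qquad\E[\e^{-\lambda Y_3}|Y_1,Y_2]=\e^{-Y_2f_2(\lambda)}.
\]

We claim that if the three sequences of times have a common limit $t$, then $f_1$ or $f_2$ is the identity. By \eqref{J1}, almost surely $Y_1=Y_2$ or $Y_2=Y_3$. Suppose neither function is the identity.

If $f_1(\lambda)=\lambda+a$ with $a>0$, then $Y_1<\infty=Y_2$ with positive probability. By \eqref{J1} this means $X(t-)<\infty=X(t)$, which contradicts \eqref{dX} and the assumption on $m$.

In all other cases, given $Y_1=y\in(0,\infty)$, we have $Y_2\notin\{0,y,\infty\}$ with positive probability. Indeed, if $l_{f_1}$ charges $(0,\infty)$, the finite values of $Y_2$ are unbounded. If it does not, the only finite value is $\gamma_{f_1}y$, where $\gamma_{f_1}\notin\{0,1\}$. Given $Y_2\in(0,\infty)$, we have $Y_3\ne Y_2$ with positive probability. So $Y_1\ne Y_2\ne Y_3$ with positive probability, a contradiction.

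\textit{Step~3: necessity.} Extend the members of $\B_N$ by their limits at $N$, and regard $V_n(t)=v^n_{0,t}$ and $V(t)=v_{0,t}$ as paths in $C(0,\infty)$, with the topology of locally uniform convergence. By Proposition~\ref{nec}, $V$ is a locally uniform limit of step paths, so it is c\`adl\`ag. Its left limits are non-constant, since $V(t)=V(t-)\circ v_{t-,t}$. By \eqref{LT} we have $V_n(t)\to V(t)$ at $t=0$ and at all $t$ outside a countable set.

Let $s_n\le t_n$ tend to $t$. Choose $p_n\le s_n$ and $q_n\ge t_n$ tending to $t$ so slowly that $V_n(p_n)\to V(t-)$ and $V_n(q_n)\to V(t)$; take $p_n=0$ if $t=0$. By Step~2, every subsequence has a further one along which $v^n_{p_n,s_n}$, $v^n_{s_n,t_n}$ and $v^n_{t_n,q_n}$ converge. Applying the claim to triples of the four times shows that at most one of the three limits differs from the identity. This verifies \eqref{J1}, so $V_n\to V$ in the Skorokhod topology. Hence there are homeomorphisms $\rho_n$ tending to the identity such that $v^n_{0,\rho_n(t)}\to v_{0,t}$ locally uniformly in $t$.

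Finally, let $r_n\le t_n$ be bounded. By Step~2 and Lemma~\ref{reg}, any subsequence has a further one along which
\[
v^n_{\rho_n(r_n),\rho_n(t_n)}\to f,\qquad v_{r_n,t_n}\to\bar f,\qquad v_{0,r_n}\to g,
\]
with limits in $\B_\infty$. Here $g$ is a value or a left limit of $V$, so it is strictly increasing. Both $g\circ f$ and $g\circ\bar f$ equal $\lim_nv_{0,t_n}$, whence $f=\bar f$. Thus the step semigroups $v^n_{\rho_n(r),\rho_n(t)}$ converge to $v$. Proposition~\ref{nec} and Theorem~\ref{T2} now give (1.C). \qed

\begin{example}\label{ex}\rm
Take $N_n=n$. At each of the two times $1-1/n$ and $1$, use the generating function $g(u)=(1-1/n)u+u^{n^2}/n$, and use $g(u)=u$ at all other steps. The two corresponding functions $f_{n,i}$ tend to $\lambda+1$. The process $X_n$ either stays at its initial value or jumps to a level at least $n$ and remains above that level. So it converges in law to the regular CBVE-process that stays at $x$, except that it jumps to $\infty$ at time $1$ with probability $1-\e^{-2x}$. However, $\beta_n$ has two coalescing jumps with sizes tending to $\log2$, so (1.C) fails.
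\end{example}

\section*{References}

{\small\parindent=0pt\parskip=3pt

Bansaye, V., Pardo, J.C. and Smadi, C. (2013). On the extinction of continuous state branching processes with catastrophes. \textit{Electron. J. Probab.} \textbf{18}, no.~106.

Bansaye, V. and Simatos, F. (2015). On the scaling limits of Galton--Watson processes in varying environments. \textit{Electron. J. Probab.} \textbf{20}, no.~75.

Borovkov, K.A. (2002). A note on diffusion-type approximation to branching processes in random environments. \textit{Theory Probab. Appl.} \textbf{47}.

Dawson, D.A. and Li, Z. (2012). Stochastic equations, flows and measure-valued processes. \textit{Ann. Probab.} \textbf{40}, 813--857.

Dynkin, E.B., Kuznetsov, S.E. and Skorokhod, A.V. (1994). Branching measure-valued processes. \textit{Probab. Theory Related Fields} \textbf{99}, 55--96.

Ethier, S.N. and Kurtz, T.G. (1986). \textit{Markov Processes: Characterization and Convergence}. Wiley.

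Fang, R. and Li, Z. (2022). Construction of continuous-state branching processes in varying environments. \textit{Ann. Appl. Probab.} \textbf{32}, 3645--3673. arXiv:2002.09113.

Fang, R., Li, Z. and Liu, J. (2022). A scaling limit theorem for Galton--Watson processes in varying environments. arXiv:2204.06339.

Goryainov, V.V. (1996). Evolution families of analytic functions and time-inhomogeneous Markov branching processes. \textit{Dokl. Math.} \textbf{53}.

Grimvall, A. (1974). On the convergence of sequences of branching processes. \textit{Ann. Probab.} \textbf{2}, 1027--1045.

Gumenyuk, P., Hasebe, T. and P\'erez, J.-L. (2022). Loewner theory for Bernstein functions II: applications to inhomogeneous continuous-state branching processes. arXiv:2211.12442.

Hasebe, T. and Hotta, I. (2020). Additive processes on the unit circle and Loewner chains. arXiv:2010.15194.

Hasebe, T., Hotta, I. and Murayama, T. (2024). Additive processes on the real line and Loewner chains. arXiv:2412.18742.

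He, H., Li, Z. and Xu, W. (2018). Continuous-state branching processes in L\'evy random environments. \textit{J. Theoret. Probab.} \textbf{31}, 1952--1974.

Jacod, J. and Shiryaev, A.N. (2003). \textit{Limit Theorems for Stochastic Processes}. 2nd ed. Springer.

Ji\v{r}ina, M. (1958). Stochastic branching processes with continuous state space. \textit{Czechoslovak Math. J.} \textbf{8}, 292--313.

Kurtz, T.G. (1978). Diffusion approximations for branching processes. In: \textit{Branching Processes (Conf., Saint Hippolyte, Que., 1976)}, 269--292. Dekker.

Lamperti, J. (1967). The limit of a sequence of branching processes. \textit{Z. Wahrsch. verw. Geb.} \textbf{7}, 271--288.

Li, Z. and Pu, F. (2012). Strong solutions of jump-type stochastic equations. \textit{Electron. Commun. Probab.} \textbf{17}, no.~33.

Li, Z. and Zhang, J. (2025a). Two-type continuous-state branching processes in varying environments. arXiv:2502.02852.

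Li, Z. and Zhang, J. (2025b). Stochastic equations for two-type continuous-state branching processes in varying environments. arXiv:2502.03890.

Palau, S. and Pardo, J.C. (2018). Branching processes in a L\'evy random environment. \textit{Acta Appl. Math.} \textbf{153}, 55--79.

Schilling, R.L., Song, R. and Vondra\v{c}ek, Z. (2012). \textit{Bernstein Functions: Theory and Applications}. 2nd ed. De Gruyter.

Silverstein, M.L. (1968). A new approach to local times. \textit{J. Math. Mech.} \textbf{17}, 1023--1054.

}

\end{document}
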